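\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\K{\mathcal K}
\def\FC{\mathcal FC^1_{b,T}}

\begin{document}

\title{Finite entropy solutions for continuity equations in Hilbert spaces by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Continuity equations, non Gaussian measures, entropy, Hahn--Banach theorem}
\subjclass[2020]{35F05, 35R15, 46A22, 60H07}

\begin{abstract}
We give a short proof of the theorem of Da Prato, Flandoli and R\"ockner on the existence of finite entropy solutions to continuity equations in a separable Hilbert space with a Fomin--differentiable reference measure. Integrating the time derivative of the exponential of a test function gives an a priori inequality, and the Hahn--Banach theorem turns this inequality into a solution. No approximating equation is solved, the initial datum is not regularized, and neither flows nor compactness are used.\bigskip

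\noindent{\sc R\'esum\'e}.
Nous donnons une preuve courte du th\'eor\`eme de Da Prato, Flandoli et R\"ockner sur l'existence de solutions d'entropie finie pour les \'equations de continuit\'e dans un espace de Hilbert. Elle repose sur une in\'egalit\'e a priori pour l'exponentielle d'une fonction test et sur le th\'eor\`eme de Hahn--Banach.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a separable Hilbert space, $F:[0,T]\times H\to H$ a Borel vector field and $\gamma$ a finite nonnegative Borel measure on $H$, the \emph{reference measure}. Given a probability measure $\zeta=\rho_0\gamma$, we look for probability measures $\nu_t=\rho(t,\cdot)\gamma$, $t\in[0,T]$, which solve the continuity equation
\begin{equation}\label{CE}
\int_0^T\!\!\int_H \K u\;\rho\,d\gamma\,dt=-\int_Hu(0,\cdot)\,\rho_0\,d\gamma,\qquad\forall\;u\in\FC,
\end{equation}
where $\K u:=D_tu+\langle F,Du\rangle$ and $D$ is the gradient in $H$. The test functions depend on a dense linear subspace $Y\subset H$. We write $\mathcal FC^1_b$ for the set of functions $z\mapsto\widetilde f(\langle h_1,z\rangle,\dots,\langle h_n,z\rangle)$ with $n\in\N$, $\widetilde f\in C^1_b(\R^n)$, $h_i\in Y$. Then $\FC$ is spanned by the products $g(t)f(z)$ with $f\in\mathcal FC^1_b$, $g\in C^1([0,T])$, $g(T)=0$.

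The main existence result of Da Prato, Flandoli and R\"ockner \cite[Theorem 2.1]{DFR} says that, under the two hypotheses below, \eqref{CE} has a solution of finite entropy whenever $\rho_0$ has finite entropy. Our purpose is to give a short proof of it.

\begin{Hypothesis}\label{h1}
Each $h\in Y$ admits a Borel function $\beta_h$ such that $e^{c_h|\beta_h|}\in L^1(H,\gamma)$ for some $c_h>0$ and
$\int_H\partial_hf\,d\gamma=-\int_Hf\beta_h\,d\gamma$ for all $f\in\mathcal FC^1_b$.
\end{Hypothesis}

The hypothesis on $F$ is expressed in terms of conditional densities of $\gamma$. Fix an orthonormal basis $(e_i)$ of $H$ contained in $Y$. Let $E_N$ be the orthogonal complement of $e_1,\dots,e_N$, write points of $H$ as $z=(x,y)\in\R^N\times E_N$, and let $\gamma_N$ be the image of $\gamma$ under $z\mapsto y$. A measure satisfying Hypothesis \ref{h1} has the form
\begin{equation}\label{dis}
\gamma(dx\,dy)=\Psi_N^2(x,y)\,dx\,\gamma_N(dy)
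\end{equation}
with a Borel function $\Psi_N$ (see e.g.\ \cite[Chapter 3]{Bo}). For $M,l\in\N$ the regularized weight $\Psi^2_{N,M,l}(\cdot,y)$ is defined to be $\Psi_N^2(\cdot,y)$ if this function is $C^2$, bounded and strictly positive. Otherwise
$$
\Psi^2_{N,M,l}(\cdot,y):=\big((\Psi_N^2(\cdot,y)\wedge M)\vee M^{-1}\big)*\eta_l,
$$
where $\eta_l(x)=l^N\eta(lx)$ and $\eta$ is a smooth, even probability density supported in the unit ball. In both cases the weight is $C^1$ and strictly positive. Moreover $\Psi_N^2(\cdot,y)\in L^1(\R^N)$ for $\gamma_N$--a.e.\ $y$, and for such $y$
\begin{equation}\label{conv}
\lim_{M\to\infty}\lim_{l\to\infty}\Psi^2_{N,M,l}(\cdot,y)=\Psi_N^2(\cdot,y)\quad\text{in }L^1_{loc}(\R^N).
\end{equation}

\begin{Hypothesis}\label{h2}
$F$ is bounded, and it is the $dt\otimes\gamma$--a.e.\ limit of a uniformly bounded sequence of vector fields $F_j$ with the following properties.

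(i) For some $N_j\in\N$, $F_j$ takes values in $\R^{N_j}$ and depends only on $(t,x)\in[0,T]\times\R^{N_j}$. It is continuous together with its first derivatives in $x$.

(ii) There is $\delta>0$ such that $C:=\sup_j\int_{E_{N_j}}C_j(y)\,\gamma_{N_j}(dy)<\infty$, where
$$
C_j(y):=\sup_{M,l\in\N}\int_0^T\!\!\int_{\R^{N_j}}\Big(e^{\delta(D^*_{M,l}F_j)^+}-1\Big)\Psi^2_{N_j,M,l}\,dx\,dt,
\qquad
D^*_{M,l}F_j:=-\frac{\operatorname{div}_x(\Psi^2_{N_j,M,l}F_j)}{\Psi^2_{N_j,M,l}}.
$$
\end{Hypothesis}

\begin{Remark}
Hypothesis 2 of \cite{DFR} asks in addition for second derivatives of $F_j$, for $N_j$ to increase, and for local integrability of the logarithmic derivatives of $\Psi_N^2(\cdot,y)$. We do not need these conditions. Hypothesis \ref{h1} is used only through \eqref{dis}, that is, to give a meaning to Hypothesis \ref{h2}.
\end{Remark}

\begin{Definition}\label{def}
Let $\rho_0\in L^1(H,\gamma)$. As in \cite{DFR}, we call $\rho\in L^1([0,T]\times H,dt\otimes\gamma)$ a \emph{solution} if it satisfies \eqref{CE} and $\rho(0,\cdot)=\rho_0$.
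\end{Definition}

In Section 2 we prove the existence theorem. We show that the right hand side of \eqref{CE}, as a functional of $\K u$, is dominated by an exponential integral, and we extend this functional by the Hahn--Banach theorem. The domination forces the extension to be given by a nonnegative density of finite entropy. Section 3 is not needed for the proof. It explains by an example why we do not treat the separate uniqueness theorem of \cite{DFR}.

The finite dimensional theory of \eqref{CE} for rough fields is due to DiPerna and Lions \cite{DL} and Ambrosio \cite{Am}. Exponential integrability of the divergence with respect to a Gaussian measure goes back to Cruzeiro \cite{Cr}; see also \cite{AF}, and \cite{KR} for non--Gaussian measures. In \cite{AF,KR} existence is obtained from finite dimensional flows. In \cite{AT}, for a divergence with bounded negative part, it is obtained by vanishing viscosity. The proof in \cite{DFR} regularizes $F$, $\rho_0$ and $\Psi_N$ and solves the resulting equations along characteristics. It then bounds the entropy of these solutions and passes to the limit in them three times.

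Our a priori inequality is a dual form of that entropy bound, and the use of Young's inequality to control the divergence is taken from \cite{DFR}. Deducing existence from an estimate for the adjoint operator is a classical method, see e.g.\ \cite{Li}. The Hahn--Banach theorem with an exponential functional is used to produce measures of finite entropy, for a different problem, in \cite{BL}. The factor $e^{\kappa t}$ below plays the role of the time dependent exponent in Gross's proof of hypercontractivity \cite{Gr}, and in its version for Hamilton--Jacobi equations \cite{BGL}. We have not found these ideas combined to solve \eqref{CE}.\medskip

Let us close with some notation and two standard tools. We put $Q:=[0,T]\times H$ and $m:=dt\otimes\gamma$, and $B_b(Q)$ is the space of bounded Borel functions on $Q$. With $0\ln0=0$, Young's inequality gives
\begin{equation}\label{Y}
ab\le e^a+b\ln b,\qquad a\in\R,\ b\ge0.
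\end{equation}
The Hahn--Banach theorem will be used in the following form \cite[Theorem III.5]{RS}: \emph{if $\Phi$ is a real valued convex function on a real vector space, then every linear functional which is defined on a subspace and dominated there by $\Phi$ has a linear extension to the whole space which is dominated by $\Phi$.}

\section{The main existence result}

\begin{Theorem}[{\cite[Theorem 2.1]{DFR}}]\label{main}
Let Hypotheses \ref{h1} and \ref{h2} be satisfied, and let $\zeta=\rho_0\gamma$ be a probability measure with $\int_H\rho_0\ln\rho_0\,d\gamma<\infty$. Then \eqref{CE} has a Borel solution $\rho:Q\to[0,\infty)$ such that $\nu_t=\rho(t,\cdot)\gamma$ is a probability measure for every $t\in[0,T]$, $\nu_0=\zeta$, and
\begin{equation}\label{ent}
\int_0^T\!\!\int_H\rho\ln\rho\,d\gamma\,dt<\infty.
\end{equation}
\end{Theorem}

We first extract from Hypothesis \ref{h2} a single inequality, in which the approximations no longer appear.

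\begin{Lemma}\label{l1}
Let $C_0:=C+T\gamma(H)$. If $v\in\FC$ and $w=e^v$, then
\begin{equation}\label{div}
\delta\int_Q\langle F,Dw\rangle\,dm\le\int_Qw\ln w\,dm+C_0.
\end{equation}
\end{Lemma}

\begin{proof}
Fix $j$, write $N=N_j$, and let $\chi=\chi(x)$ be a compactly supported $C^1$ function on $\R^N$ with $0\le\chi\le1$. Put $a:=\delta D^*_{M,l}F_j$. For fixed $t$ and $y$, integration by parts in $\R^N$ gives
$$
\delta\int_{\R^N}\langle F_j,D(\chi w)\rangle\,\Psi^2_{N,M,l}\,dx=\int_{\R^N}\chi wa\,\Psi^2_{N,M,l}\,dx,
$$
and \eqref{Y} gives $\chi wa\le\chi(w\ln w+1)+(e^{a^+}-1)$. Therefore
$$
\int_0^T\!\!\int_{\R^N}\Big[\delta\langle F_j,D(\chi w)\rangle-\chi(w\ln w+1)\Big]\Psi^2_{N,M,l}\,dx\,dt\le C_j(y).
$$
The bracket is bounded, has compact support in $x$, and does not depend on $M,l$. So by \eqref{conv} we may replace $\Psi^2_{N,M,l}$ by $\Psi^2_N$. Integrating with respect to $\gamma_N(dy)$ and using \eqref{dis}, we find
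$$
\int_Q\Big[\delta\langle F_j,D(\chi w)\rangle-\chi(w\ln w+1)\Big]dm\le C.
$$
Take $\chi(x)=\chi_1(x/R)$ with $\chi_1=1$ near the origin. Let $R\to\infty$ and then $j\to\infty$. The integrands stay uniformly bounded and $m$ is finite, so \eqref{div} follows by dominated convergence.
\end{proof}

Now we set $\kappa:=1+1/\delta$ and
$$
Lv:=\kappa v-\K v,\qquad v\in\FC.
$$
Since $F$ is bounded, $L$ maps $\FC$ linearly into $B_b(Q)$. The next lemma is the a priori inequality.

\begin{Lemma}\label{l2}
Let $C_1:=\int_H\rho_0\ln\rho_0\,d\gamma+\gamma(H)+C_0/\delta$. Then
\begin{equation}\label{apriori}
\int_Hv(0,\cdot)\,d\zeta\le C_1+\int_Qe^{Lv}\,dm,\qquad\forall\;v\in\FC.
\end{equation}
\end{Lemma}

\begin{proof}
The function $w=e^v$ satisfies $w(T,\cdot)=1$ and
$$
-D_tw=\langle F,Dw\rangle+w\,Lv-\kappa\,w\ln w.
$$
We integrate over $Q$, estimating the first term on the right by \eqref{div} and the second by $w\,Lv\le e^{Lv}+w\ln w$. By the choice of $\kappa$ the terms $w\ln w$ cancel, and we are left with
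$$
\int_He^{v(0,\cdot)}\,d\gamma-\gamma(H)\le\frac{C_0}\delta+\int_Qe^{Lv}\,dm.
$$
It remains to note that $v(0,\cdot)\rho_0\le e^{v(0,\cdot)}+\rho_0\ln\rho_0$, again by \eqref{Y}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1} (extension). Consider the convex function
$$
\Phi(f):=C_1+\int_Qe^f\,dm,\qquad f\in B_b(Q).
$$
If $Lv=0$, then \eqref{apriori}, applied to $sv$ for all $s\in\R$, shows that $\int_Hv(0,\cdot)\,d\zeta=0$. Hence
$$
\ell(Lv):=\int_Hv(0,\cdot)\,d\zeta
$$
is a well defined linear functional on $L(\FC)$, and $\ell\le\Phi$ there by \eqref{apriori}. We extend it by the Hahn--Banach theorem to a linear functional $\ell\le\Phi$ on $B_b(Q)$.\medskip

\textbf{Step 2} ($\ell$ has a density of finite entropy). For $f\ge0$ and $s>0$ we have $-s\ell(f)\le\Phi(-sf)\le\Phi(0)$. Letting $s\to\infty$ gives $\ell(f)\ge0$. In particular $\ell$ is continuous for the supremum norm. For a Borel set $B\subset Q$ and $s>0$,
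$$
0\le\ell(1_B)\le\frac{\Phi(s1_B)}s\le\frac{\Phi(0)+e^s\,m(B)}s.
$$
As $s$ is arbitrary, $\ell(1_{B_n})\to0$ whenever $m(B_n)\to0$. So the finitely additive function $B\mapsto\ell(1_B)$ is countably additive and absolutely continuous with respect to $m$. Let $r\in L^1(Q,m)$ be a nonnegative Borel version of its density. Simple functions are uniformly dense in $B_b(Q)$, so
$$
\ell(f)=\int_Qfr\,dm,\qquad\forall\;f\in B_b(Q).
$$
Choose $f=\ln^+(r\wedge n)$ in the inequality $\ell(f)\le\Phi(f)$. Since $e^f\le1+r$, monotone convergence yields
\begin{equation}\label{rlogr}
\int_Qr\ln^+r\,dm\le C_1+\int_Q(1+r)\,dm<\infty.
\end{equation}

\textbf{Step 3} (the solution). Put $\rho(t,z):=e^{\kappa t}r(t,z)$. Then \eqref{ent} follows from \eqref{rlogr}. If $u\in\FC$, then $v:=e^{\kappa t}u$ belongs to $\FC$ and $Lv=-e^{\kappa t}\K u$. Thus
$$
-\int_Q\K u\;\rho\,dm=\ell(Lv)=\int_Hu(0,\cdot)\,d\zeta,
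$$
which is \eqref{CE}. For $u(t,z)=g(t)$ this reads
$$
\int_0^Tg'(t)\int_H\rho(t,\cdot)\,d\gamma\,dt=-g(0)=\int_0^Tg'(t)\,dt.
$$
Here $g'$ is an arbitrary continuous function, so $\int_H\rho(t,\cdot)\,d\gamma=1$ for all $t$ outside a Borel null set. For $t$ in that set and for $t=0$ we redefine $\rho(t,\cdot):=\rho_0$. This affects neither \eqref{CE} nor \eqref{ent}, and the theorem is proved.
\end{proof}

\begin{Remark}
After Lemma \ref{l1} we have used only \eqref{div}, the boundedness of $F$ and the finiteness of $\gamma$. For instance, let $\gamma$ be any finite measure and $F$ a bounded Borel field. Suppose that there is a Borel function $b\ge0$ with $e^{\delta b}\in L^1(Q,m)$ such that
$$
\int_Q\langle F,Dw\rangle\,dm\le\int_Qwb\,dm\qquad\text{for all }w=e^v,\ v\in\FC.
$$
Then \eqref{Y} gives \eqref{div} with $C_0=\int_Qe^{\delta b}\,dm$, and the conclusion of Theorem \ref{main} holds. So it suffices that the negative part of the $\gamma$--divergence of $F$ itself be exponentially integrable. In that case no differentiability of $\gamma$ in fixed directions and no finite dimensional approximation of $F$ is required.
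\end{Remark}

\section{A remark on uniqueness}

In \cite[Section 3]{DFR}, $\gamma$ is the invariant measure of a stochastic reaction--diffusion equation in $H=L^2(0,1)$, with transition semigroup $P_t$, and $A$ is the Dirichlet Laplacian. Let $p>2$, $1/p+1/q<1$ and $\frac14<\theta_0<\theta<\frac12$. The theorem of Section 3.3 there (we refer to the arXiv version) asserts uniqueness of solutions in $L^{q'}(0,T;L^{p'}(H,\gamma))$, provided that
\begin{equation}\label{norms}
\|(-A)^{\theta_0}F(t)\|_{\mathcal V},\qquad\|(-A)^{1/2+\theta}F(t)\|_{L^q(\gamma)},\qquad\|\operatorname{div}F(t)\|_{L^{p'}(\gamma)}
\end{equation}
belong to $L^{p'}(0,T)$. Here $\|G\|_{\mathcal V}^2=\sup_{0<\epsilon<1}\epsilon^{-1}\int_H\langle G-P_\epsilon G,G\rangle\,d\gamma$. For solutions in the sense of Definition \ref{def} this class is too large, even under Hypotheses \ref{h1} and \ref{h2}. The following example changes sign and is unbounded, so it says nothing about uniqueness among nonnegative or bounded solutions.

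\begin{Example}
For the equation $dX=(AX-X^3)dt+dW$ we have
$$
\gamma=Z^{-1}e^{-\frac12|z|^4_{L^4}}\gamma_0,\qquad\gamma_0=N(0,\tfrac12(-A)^{-1}),
$$
and $P_t$ is symmetric with Dirichlet form $\frac12\int_H|Df|^2d\gamma$, see \cite[Chapter 4]{Da}. Hypothesis \ref{h1} holds. Let $(e_i)$ be the eigenbasis of $A$ and $x_1=\langle z,e_1\rangle$. Choose a smooth nondecreasing function $\phi$ with $\phi(s)=s$ on $[-1,1]$ and $\phi'=0$ outside $[-2,2]$. Set $F(0,\cdot):=0$ and
$$
F(t,z):=\phi(x_1/t)\,e_1,\qquad t>0.
$$
The weights $\Psi_N^2(\cdot,y)$ are smooth, bounded and strictly positive, so they are not regularized. The fields $F_j(t,z):=F(t+1/j,z)$, with $N_j=j$, satisfy $D^*_{M,l}F_j\le\|\phi\|_\infty|\beta_{e_1}|$ because $\phi'\ge0$. Hence Hypothesis \ref{h2} holds.

Let $c$ denote constants independent of $t$. Since $\gamma\le Z^{-1}\gamma_0$, we have $\gamma(|x_1|\le2t)\le ct$, and so $\|D\phi(x_1/t)\|_{L^2(\gamma)}\le ct^{-1/2}$. Up to a constant this bounds the first quantity in \eqref{norms}, by the spectral theorem, and the third, because $p'<2$. The second is bounded. Thus all three belong to $L^{p'}(0,T)$.

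Let $\sigma\ne0$ be the marginal of $\gamma_0$ on $E_1$, restricted to a large ball of $L^4(0,1)$. For $0<t\le T$ let $\mu_t$ be the image of $s\,1_{[-1,1]}(s)\,ds\otimes\sigma(dy)$ under $(s,y)\mapsto tse_1+y$. For $|s|\le1$ the curves $t\mapsto tse_1+y$ are integral curves of $F$. Therefore
$$
\int_0^T\!\!\int_H\K u\,d\mu_t\,dt=-\int_{-1}^1s\,ds\int_{E_1}u(0,y)\,\sigma(dy)=0,\qquad u\in\FC.
$$
On $\{|x_1|\le T\}$ we have $dx_1\otimes\sigma\le c\gamma$. Hence $\mu_t=\rho(t,\cdot)\gamma$ with $|\rho(t,\cdot)|\le ct^{-1}1_{\{|x_1|\le t\}}$, and $\|\rho(t,\cdot)\|_{L^{p'}(\gamma)}\le ct^{-1/p}$. Since $q'<p$, setting $\rho(0,\cdot):=0$ we obtain a nonzero solution in $L^{q'}(0,T;L^{p'}(H,\gamma))$ with initial datum $0$.
\end{Example}

\end{document}
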